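\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{defn}{Definition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\def\Lam{\varLambda}
\def\Dm{\mathscr{D}}
\def\En{\mathscr{E}}
\def\Lin{\mathscr{L}}
\def\pf{\noindent{\it Proof.} }
\def\epf{{\flushright$\Box$\par\medskip}}

\title{\bf\Large Optimal Diameter Bound for Black Holes\\ of Given Area and Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The diameter of an apparent horizon is known to be less than $2\pi/\sqrt{3\Lam}$ when the cosmological constant $\Lam$ is positive. Here the least upper bound for the diameter is determined for every prescribed area and charge, and for every real $\Lam$. No symmetry and no condition on the time slice are assumed. For $\Lam>0$ the new bound is always strictly smaller than $2\pi/\sqrt{3\Lam}$. For $\Lam=0$ it is finite precisely when the charge is nonzero, and for $\Lam<0$ precisely when the charge exceeds an explicit threshold. Optimality is proved by constructing complete time-symmetric initial data.
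\end{abstract}

\section{Introduction}

A positive cosmological constant $\Lam$ limits the size of a four-dimensional black hole in two ways. The area $A$ of the horizon is at most $4\pi/\Lam$~\cite{hsn94}, and its intrinsic diameter $D$ is at most $2\pi/\sqrt{3\Lam}$. The second bound, which excludes long black strings, was obtained by Ida~\cite{ida16} on totally umbilic slices, by the variational method of Schoen and Yau~\cite{sy83}. He asked whether the umbilicity is needed and whether the constant is the best one.

Both questions have since been addressed. Galloway~\cite{gal23} proved the same bound for stable marginally outer trapped surfaces in arbitrary initial data. Hu, Xu and Zhang~\cite{hxz24} showed that, for stable minimal surfaces and more generally under the eigenvalue condition implied by stability, the value $2\pi/\sqrt{3\Lam}$ is approached but never attained. A higher-dimensional analogue of this optimality is given in Ref.~\cite{hw26}. Thus no better bound in terms of $\Lam$ alone exists.

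These results do not tell how long a black hole of a given area can be. A horizon of area $4\pi/\Lam$ is round, so that its diameter is only $\pi/\sqrt{\Lam}$, and K.~Xu~\cite{xu22} showed that a nearly maximal area forces the distance function to be nearly that of the round sphere. The largest diameter allowed at the other values of the area does not seem to be known. The same is true of the effect of a charge $Q$. It is known to restrict the area~\cite{gib99,djr12,sim12}, but the available estimates of the length of a horizon by a conserved quantity concern the angular momentum and require axial symmetry~\cite{rg13}.

In this article we find the least upper bound for $D$ as a function of $A$, $Q$ and $\Lam$. It is the minimum of an explicit integral over two parameters. Theorem~\ref{thm:main} proves the bound, and Theorem~\ref{thm:sharp} shows that every diameter from the round value up to the bound occurs. For $\Lam>0$, the bound lies strictly below that of Refs.~\cite{ida16,gal23,hxz24} at every area, and it shows that $2\pi/\sqrt{3\Lam}$ can be approached only by horizons whose area tends to zero. For $\Lam\le0$, where those results give no restriction in terms of $A$ and $Q$, it decides exactly which areas and charges admit arbitrarily long horizons. Some consequences in closed form are collected in Theorem~\ref{thm:explicit}.

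We test the stability inequality with functions of the distance from a curve. This technique is found in Refs.~\cite{gl83,cm02,cas06}, and the version for closed surfaces used below is that of Ref.~\cite{xu22}. The new points are the choice of the curve and of the test functions, which makes the estimate exact, and the construction of the extremal horizon from the best test function.

\section{The diameter bound at given area and charge}

We use units with $G=c=1$. Let $\varSigma$ be a spacelike hypersurface, with future-pointing unit normal $U^a$ and second fundamental form $K_{ab}$, in a four-dimensional spacetime obeying
\begin{align*}
R_{ab}-\dfrac12Rg_{ab}+\Lam g_{ab}=8\pi T_{ab}.
\end{align*}
The constant $\Lam$ may have any sign. We assume throughout that $T_{ab}$ is the sum of the stress tensor of a Maxwell field, possibly zero, and a tensor satisfying the dominant energy condition.

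Let $H\subset\varSigma$ be a smooth, closed, connected, orientable surface with outward unit normal $N^a$ and Gauss curvature $\kappa$. Let $\theta_{ab}$ be its second fundamental form along $\ell^a=U^a+N^a$, and $\theta$ its trace. We call $H$ a {\it stable horizon} if $\theta=0$ and if $\partial_X\theta\ge0$ for some deformation $X^a=uN^a$ with $u>0$. Each component of an apparent horizon has this property, because it is outermost~\cite{ams08}.

We write the area of $H$ as $A=4\pi a$, and we denote by $D$ the largest intrinsic distance between two of its points. In terms of the normal components $E_N$, $B_N$ of the electric and magnetic fields, the charges are
\begin{align*}
Q_E=\dfrac1{4\pi}\int_HE_N,\qquad Q_B=\dfrac1{4\pi}\int_HB_N,\qquad Q=\sqrt{Q_E^2+Q_B^2}.
\end{align*}
Put $e:=(Q_EE_N+Q_BB_N)/Q$, or $e:=0$ if $Q=0$. Then
\begin{align*}
\int_He=4\pi Q,\qquad e^2\le E_N^2+B_N^2\le8\pi T_{ab}U^a\ell^b.
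\end{align*}
The last inequality holds because $2|(E\times B)\cdot N|$ is at most the sum of the squared tangential parts of $E$ and $B$.

The spacetime enters only through the following known inequality, whose proof is that of Galloway and Schoen~\cite{gs06}. From now on, $\nabla$ is the derivative on $H$.

\begin{lem}\label{lem:stab}
On a stable horizon, every $\phi\in W^{1,2}(H)$ satisfies
\begin{align*}
\En[\phi]:=\int_H\left[|\nabla\phi|^2+(\kappa-\Lam-e^2)\phi^2\right]\ge0.
\end{align*}
\end{lem}

\pf
Let $\zeta_a$ be the part of $K_{ab}N^b$ tangent to $H$, and put $Z:=\zeta-\nabla\log u$. The variation of the expansion is~\cite{ams08,ida16}
\begin{align*}
u^{-1}\partial_X\theta=\operatorname{div}Z-|Z|^2-\dfrac12\theta_{ab}\theta^{ab}+\kappa-8\pi T_{ab}U^a\ell^b-\Lam.
\end{align*}
Hence $\operatorname{div}Z-|Z|^2+\kappa-\Lam-e^2\ge0$. Multiply by $\phi^2$, integrate by parts, and use $-2\phi Z\cdot\nabla\phi-\phi^2|Z|^2\le|\nabla\phi|^2$.
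\epf

With $\phi=1$, the Gauss--Bonnet theorem and the Schwarz inequality give the area--charge inequality~\cite{sim12}
\begin{align}\label{eq:AQ}
\Lam a+\dfrac{Q^2}{a}\le\dfrac{\chi(H)}2,
\end{align}
where $\chi$ is the Euler characteristic. In particular,
\begin{align*}
\sigma:=1-\Lam a-\dfrac{Q^2}{a}\ge0.
\end{align*}
If $\sigma=0$, then $H$ is a sphere, $e=Q/a$, and $\phi=1$ minimizes $\En$. The Euler--Lagrange equation gives $\kappa=\Lam+e^2=1/a$, so that $H$ is round and $D=\pi\sqrt a$.

The next lemma extends Eq.~(\ref{eq:AQ}) to a family of inequalities involving the diameter.

\begin{lem}\label{lem:comp}
Let $H$ be a stable horizon of spherical topology. Let $g$ be a positive nonincreasing function on $[0,D/2]$, of class $C^1$ and piecewise $C^2$, with $g'(0)=0$. Suppose that
\begin{align}\label{eq:sub}
2gg''+g'^2+\Lam g^2-\dfrac{q^2}{g^2}\ge\mu
\end{align}
for some real constants $\mu$ and $q$. Then
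\begin{align}\label{eq:comp}
\mu a+2qQ\le g(D/2)^2,
\end{align}
and the inequality is strict if $g'(D/2)<0$.
\end{lem}

\pf
Choose points $p_\pm$ at distance $D$, and a small $\epsilon>0$. Take a smooth function that differs from $\operatorname{dist}(p_+,\cdot)$ by at most $\epsilon/2$, and a regular value of it within $\epsilon/2$ of $D/2$. The corresponding level set is a finite union of circles, and a transversal path from $p_+$ to $p_-$ crosses it an odd number of times. One of these circles, $\varGamma_\epsilon$, therefore divides $H$ into two discs $\varOmega_\pm\ni p_\pm$.

Let $d:=\operatorname{dist}(\varGamma_\epsilon,\cdot)$, and let $\rho_\pm$ be the maximum of $d$ on $\varOmega_\pm$. The triangle inequality gives $d(p_\pm)\ge D/2-\epsilon$. Since every path from $\varOmega_+$ to $\varOmega_-$ meets $\varGamma_\epsilon$, we also have $\rho_++\rho_-\le D$. Hence
\begin{align}\label{eq:rho}
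D/2-\epsilon\le d(p_\pm)\le\rho_\pm\le D/2+\epsilon.
\end{align}
We may thus define a Lipschitz function on the whole of $H$ by
\begin{align*}
\phi_\epsilon:=g_\epsilon(d),\qquad g_\epsilon(t):=g\left(\dfrac{Dt}{D+2\epsilon}\right).
\end{align*}

Consider either disc, dropping the sign. Let $l(t)$ be the length of $\{d=t\}\cap\varOmega$, and let $k(t)$ be the integral of $\kappa$ over $\varOmega_t:=\{d>t\}\cap\varOmega$. We use the theorem of Fiala, Hartman and Shiohama--Tanaka on parallel curves (Refs.~\cite{har64} and \cite[Chap.~4]{sst03}; see also Ref.~\cite[Sec.~2]{xu22}). It states that $\varOmega_t$ is bounded by finitely many piecewise smooth curves for almost every $t\in(0,\rho)$, and that
\begin{align*}
l'(t)\le k(t)-2\pi\chi(\varOmega_t)
\end{align*}
in the sense of distributions. The complement of $\varOmega_t$ in the sphere is connected. Hence $\varOmega_t$ is a nonempty union of discs, and $l'\le k-2\pi$.

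The function $\omega:=-(g_\epsilon^2)'$ is Lipschitz and nonnegative, with $\omega(0)=0$. Testing the last inequality with it gives
\begin{align*}
-\int_0^\rho\omega'l\,dt\le\int_0^\rho\omega(k-2\pi)\,dt.
\end{align*}
Here a cutoff at $t=0$ contributes nothing in the limit, as $\omega(0)=0$ and $l$ is bounded near $0$. A cutoff at $t=\rho$ adds a nonnegative term to the left side, which we have dropped. By Fubini's theorem and the coarea formula,
\begin{align*}
\int_\varOmega\kappa\phi_\epsilon^2&=g(0)^2\int_\varOmega\kappa-\int_0^\rho\omega k\,dt\\
&\le g(0)^2\left(\int_\varOmega\kappa-2\pi\right)+2\pi g_\epsilon(\rho)^2-\int_\varOmega(g_\epsilon^2)''(d).
\end{align*}
When the two discs are added, the first terms cancel by the Gauss--Bonnet theorem. Using $|\nabla\phi_\epsilon|=|g_\epsilon'(d)|$ almost everywhere, together with $e^2\phi_\epsilon^2\ge2qe-q^2/\phi_\epsilon^2$, we obtain
\begin{align*}
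\En[\phi_\epsilon]\le{}&2\pi\left[g_\epsilon(\rho_+)^2+g_\epsilon(\rho_-)^2\right]-8\pi qQ\\
&-\int_H\left(2g_\epsilon g_\epsilon''+g_\epsilon'^2+\Lam g_\epsilon^2-\dfrac{q^2}{g_\epsilon^2}\right)(d).
\end{align*}
The last integrand is at least $\mu-O(\epsilon)$, uniformly on $H$. With Eq.~(\ref{eq:rho}) and Lemma~\ref{lem:stab}, this yields
\begin{align*}
0\le\En[\phi_\epsilon]\le4\pi\left[g(D/2)^2-\mu a-2qQ\right]+O(\epsilon),
\end{align*}
and Eq.~(\ref{eq:comp}) follows.

Suppose that equality holds. Along a sequence $\epsilon\to0$, the curves $\varGamma_\epsilon$ converge in the Hausdorff distance to a compact set $\varGamma_0$. By Eq.~(\ref{eq:rho}), the distance $d_0$ from $\varGamma_0$ satisfies $d_0\le D/2=d_0(p_+)$. The functions $\phi_\epsilon$ converge to $\phi_0:=g(d_0)$ uniformly and weakly in $W^{1,2}$, so that $\En[\phi_0]\le0$. Thus $\phi_0$ minimizes $\En$, and it is smooth by elliptic regularity. Its gradient vanishes at the minimum point $p_+$. But along a shortest geodesic from $p_+$ to $\varGamma_0$, with arc length $s$, we have $\phi_0=g(D/2-s)$. Hence $g'(D/2)=0$.
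\epf

We now look for the best choice of $g$. It is convenient to normalize $g(D/2)=1$ and to integrate from that end. Fix $\Lam$, $a>0$ and $Q\ge0$ with $\sigma>0$. For $v\ge0$ and real $q$, let $y(s)$ solve
\begin{align}\label{eq:ode}
2yy''+y'^2+\Lam y^2-\dfrac{q^2}{y^2}=\mu:=\dfrac{1-2qQ}{a},\qquad y(0)=1,\quad y'(0)=v.
\end{align}
If $v=0$, then $2y''(0)=(q-Q/a)^2+\sigma/a>0$. In all cases, therefore, $y'>0$ on an interval $(0,\delta)$, where $\delta$ can be chosen locally uniformly in $(v,q,Q)$.

\begin{defn}\label{def:D}
Let $\tau(v,q)$ be the first positive zero of $y'$, with $\tau=\infty$ if there is none. The critical diameter is
\begin{align*}
\Dm(a,Q):=2\inf\left\{\tau(v,q)\,|\,v\ge0,\ q\in\mathbb{R}\right\}.
\end{align*}
\end{defn}

If $\tau$ is finite, then $y''(\tau)<0$, since $y'(\tau)=y''(\tau)=0$ would make $y$ constant. By the implicit function theorem, $\tau$ is then finite and smooth for nearby parameters.

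The quantity $\tau$ can be written as an integral. Eq.~(\ref{eq:ode}) has the first integral
\begin{align*}
yy'^2=W(y):=v^2+\int_1^y\left(\mu-\Lam x^2+\dfrac{q^2}{x^2}\right)dx.
\end{align*}
For finite $\tau$, put $Y:=y(\tau)>1$. Then $W(y)=(Y-y)P(y)$, where
\begin{align*}
P(y):=\dfrac{\Lam}{3}(Y^2+Yy+y^2)-\mu-\dfrac{q^2}{Yy},
\end{align*}
and the substitution $y=Yx$ gives
\begin{align}\label{eq:tau}
\tau=\int_{1/Y}^1\dfrac{Y\sqrt x\,dx}{\sqrt{(1-x)P(Yx)}},\qquad v^2=(Y-1)P(1).
\end{align}
Conversely, every pair $(Y,q)$ with $Y>1$ and $P>0$ on $[1,Y]$ arises in this way. We put
\begin{align*}
\alpha:=-\dfrac{\Lam a}{3},
\end{align*}
and for $\Lam\le0$ we define the threshold charge $Q_c\ge0$ by
\begin{align}\label{eq:Qc}
Q_c^2:=a\left[\alpha+2\sqrt{\alpha(1+\alpha)}\right].
\end{align}
Note that $3\alpha\le Q_c^2/a<1+3\alpha$. In particular, $\sigma>0$ at $Q=Q_c$.

\begin{lem}\label{lem:min}
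Let $\sigma>0$.
\begin{itemize}
\item[(a)] If $\Lam>0$, then $\Dm<2\pi/\sqrt{3\Lam}$. If $\Lam\le0$, then $\Dm$ is finite if and only if $Q>Q_c$.
\item[(b)] If $\Dm$ is finite, the infimum is attained at a point with $v>0$.
\item[(c)] If $\Lam\le0$, then $\Dm(a,Q)\to\infty$ as $Q$ decreases to $Q_c$.
\end{itemize}
\end{lem}

\pf
(a) Let $\Lam>0$. For $q=0$, $Y=w^{-2}$ and $m:=3w^4/(\Lam a)$, Eq.~(\ref{eq:tau}) reads
\begin{align}\label{eq:tau0}
\sqrt{\dfrac\Lam3}\,\tau=\int_{w^2}^1\sqrt{\dfrac{x}{1-x^3}}\left(1-\dfrac{m}{1+x+x^2}\right)^{-1/2}dx.
\end{align}
Every $w\in(0,1)$ with $m<1$ is allowed. Without the last factor the integral is $(2/3)\arccos w^3$. By convexity, $(1-mt)^{-1/2}\le1+t[(1-m)^{-1/2}-1]$ for $0\le t\le1$. Hence
\begin{align}\label{eq:tau1}
\sqrt{\dfrac\Lam3}\,\tau\le\dfrac\pi3-\dfrac23w^3+I\left[(1-m)^{-1/2}-1\right],
\end{align}
where
\begin{align*}
I:=\int_0^1\dfrac{\sqrt x\,(1-x)}{(1-x^3)^{3/2}}\,dx=\dfrac{2\sqrt\pi\,\Gamma(5/6)}{3\,\Gamma(1/3)}\approx0.498.
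\end{align*}
As $m=O(w^4)$, the right side of Eq.~(\ref{eq:tau1}) is less than $\pi/3$ for small $w$.

For the second claim we use the identity, valid for any $\Lam$,
\begin{align}\label{eq:P1}
\dfrac{aP(1)}{Y}=\dfrac{Q^2}{a}-\alpha-\alpha Y-\dfrac{1+\alpha}{Y}-a\left(\dfrac qY-\dfrac Qa\right)^2.
\end{align}
For $\Lam\le0$, it shows that $P(1)>0$ for some $Y>1$ and some $q$ if and only if $Q>Q_c$. If $\tau$ is finite somewhere, it is finite at a point with $v>0$, and there $P(1)>0$. Conversely, let $P(1)>0$. Then $W(Y)=v^2-(Y-1)P(1)$ is negative for small $v>0$. We can choose such a $v$ so that the rational function $W$ has only simple zeros. The solution reaches the first zero beyond $1$ at a finite $s$, so that $\tau$ is finite.

(b), (c) Put $\tau_\infty:=\pi/\sqrt{3\Lam}$ for $\Lam>0$, and $\tau_\infty:=\infty$ otherwise. Let $Q_n\to Q$, and let $(v_n,q_n)$ be parameters whose values $\tau_n$, computed with the charges $Q_n$, tend to some $\tau_*<\tau_\infty$. We claim that $\tau(v,q)\le\tau_*$ for some $(v,q)$ at the charge $Q$.

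Since $P(1)\ge0$, Eq.~(\ref{eq:P1}) shows that $q_n$, and hence $\mu_n$, is $O(Y_n^{3/2})$. If $Y_n\to\infty$ along a subsequence, then
\begin{align*}
Y_n^{-2}P(Y_nx)\le\dfrac{\max\{\Lam,0\}}{3}(1+x+x^2)+O(Y_n^{-1/2}).
\end{align*}
Fatou's lemma in Eq.~(\ref{eq:tau}) would give $\tau_*\ge\tau_\infty$. Thus $Y_n$, $q_n$ and $v_n$ are bounded, and we may assume that $(v_n,q_n)\to(v,q)$. On $[0,\tau_n]$ we have $1\le y_n\le Y_n$, and $y_n'$ is uniformly bounded by the first integral. The limiting solution therefore exists on $[0,\tau_*]$ and has $y'(\tau_*)=0$. Since $\tau_*\ge\delta>0$, the claim follows.

If (c) failed, the claim would make $\Dm(a,Q_c)$ finite, contrary to (a). Applied to a minimizing sequence with $Q_n=Q$, the claim shows that a finite infimum is attained. Finally, differentiating $y'(\tau)=0$ gives
\begin{align}\label{eq:dtau}
\partial_v\tau=-\dfrac{(\partial_vy)'(\tau)}{y''(\tau)},\qquad
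\partial_q\tau=-\dfrac{(\partial_qy)'(\tau)}{y''(\tau)}.
\end{align}
At $v=0$ we have $\partial_vy=y'/y''(0)$, because both sides solve the linearization of Eq.~(\ref{eq:ode}) with the same initial values. Then $\partial_v\tau=-1/y''(0)<0$, so that the minimum is not at $v=0$.
\epf

We can now state the main result.

\begin{thm}\label{thm:main}
Let $H$ be a stable horizon of area $4\pi a$ and charge $Q$, for any real $\Lam$. Then either $\sigma=0$ and $H$ is a round sphere, or $\sigma>0$ and
\begin{align*}
D<\Dm(a,Q).
\end{align*}
The right side is less than $2\pi/\sqrt{3\Lam}$ if $\Lam>0$. If $\Lam\le0$, it is finite exactly when $Q>Q_c$.
\end{thm}

\pf
It remains only to prove the inequality when $\sigma>0$ and $\Dm$ is finite. Then either $\Lam>0$, or $Q^2/a>3\alpha=-\Lam a$. In both cases the left side of Eq.~(\ref{eq:AQ}) is positive, so that $H$ is a sphere.

Let $y$ be a minimizing solution given by Lemma~\ref{lem:min}(b), and suppose that $D\ge\Dm=2\tau$. Put
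\begin{align*}
g(t):=y\left(\min\{\tau,D/2-t\}\right),\qquad0\le t\le D/2.
\end{align*}
This function is $C^1$, piecewise $C^2$ and nonincreasing, with $g'(0)=0$. For $t>D/2-\tau$, Eq.~(\ref{eq:sub}) holds with equality. For $t<D/2-\tau$, its left side is $\mu-2Yy''(\tau)>\mu$. Since $g(D/2)=1$ and $g'(D/2)=-v<0$, Lemma~\ref{lem:comp} gives $\mu a+2qQ<1$. This contradicts the definition of $\mu$.
\epf

Particular test functions give bounds in closed form.

\begin{thm}\label{thm:explicit}
Let $H$ be a stable horizon of area $A=4\pi a$ and charge $Q$.
\begin{itemize}
\item[(a)] If $\Lam>0$, then
\begin{align*}
D<\dfrac{2\pi}{\sqrt{3\Lam}}\left[1-\dfrac1{40}\left(\dfrac{\Lam A}{4\pi}\right)^3\right].
\end{align*}
\item[(b)] If $\Lam>0$ and $D\ge\pi/\sqrt\Lam$, then
\begin{align*}
A\le\dfrac{4\pi}{\Lam}\sin^2\dfrac{\sqrt\Lam D}{2}.
\end{align*}
\item[(c)] If $\Lam\ge0$ and $Q>0$, then
\begin{align*}
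D<\pi\sqrt{\dfrac a3}\left(1+\dfrac{4a}{3Q^2}\right).
\end{align*}
\end{itemize}
\end{thm}

\pf
(a) Put $z:=\Lam a\le1$. If $\sigma=0$, then $D\le\pi/\sqrt\Lam$, which suffices. Otherwise take $w=z/2$ in Eq.~(\ref{eq:tau1}), so that $m=3z^3/16$. By convexity, $(1-m)^{-1/2}-1\le(4/\sqrt{13}-1)z^3<0.11z^3$. As $I<1/2$, we get
\begin{align*}
\sqrt{\dfrac\Lam3}\,\tau<\dfrac\pi3-\left(\dfrac1{12}-0.055\right)z^3<\dfrac\pi3\left(1-\dfrac{z^3}{40}\right).
\end{align*}

(b) By (a), $\pi/2\le\sqrt\Lam D/2<\pi$, so that $\beta:=-\cos(\sqrt\Lam D/2)$ lies in $[0,1)$. For $g=1+\beta\cos(\sqrt\Lam t)$ we have
\begin{align*}
2gg''+g'^2+\Lam g^2=\Lam\left[1+\beta^2-2\beta^2\cos^2(\sqrt\Lam t)\right]\ge\Lam(1-\beta^2).
\end{align*}
Lemma~\ref{lem:comp} with $q=0$ gives $\Lam a(1-\beta^2)\le(1-\beta^2)^2$.

(c) The inequality of Lemma~\ref{lem:stab} persists when $\Lam$ is lowered, so we may take $\Lam=0$. If $\sigma=0$, then $Q^2=a$ and $D=\pi\sqrt a$, and the claim holds. Otherwise take $v=0$ and $q=2/Q$. The first integral becomes $y^2y'^2=(3/a)(y-1)(Y-y)$ with $Y=4a/(3Q^2)$, and hence $2\tau=\pi\sqrt{a/3}\,(1+Y)$.
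\epf

\section{The optimality of the diameter bound}

We first construct a surface of revolution of length $\Dm$, whose curvature is unbounded at the poles. Its profile is the derivative of the minimizing solution with respect to $v$. Note that $y$ extends to $[0,2\tau]$, symmetrically about $s=\tau$.

\begin{lem}\label{lem:profile}
Let $\sigma>0$ and $\Dm=2\tau<\infty$, and put $r:=\partial_vy$ at a minimizer $(v,q)$. Then $r$ is symmetric about $s=\tau$ and positive on $(0,2\tau)$, with $r(0)=0$ and $r'(0)=1$. Moreover,
\begin{align}\label{eq:moments}
\int_0^\tau r\,ds=a,\qquad\int_0^\tau\dfrac{q}{y^2}\,r\,ds=Q,
\end{align}
and every $\psi\in C^1[0,2\tau]$ satisfies
\begin{align}\label{eq:pos}
\int_0^{2\tau}\left[r\psi'^2-\left(r''+\Lam r+\dfrac{q^2}{y^4}r\right)\psi^2\right]ds\ge0.
\end{align}
\end{lem}

\pf
Define
\begin{align*}
\Lin\psi:=(y\psi')'+\left(y''+\Lam y+\dfrac{q^2}{y^3}\right)\psi.
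\end{align*}
Eq.~(\ref{eq:ode}) and its derivatives with respect to $s$, $v$ and $q$ give
\begin{align*}
\Lin y=\mu+\dfrac{2q^2}{y^2},\qquad\Lin y'=\Lin r=0,\qquad\Lin(\partial_qy)=\dfrac q{y^2}-\dfrac Qa.
\end{align*}
The minimizer is an interior point, so Eq.~(\ref{eq:dtau}) gives $r'(\tau)=(\partial_qy)'(\tau)=0$. In particular, $r$ is symmetric. The Wronskian $y(y'r'-y''r)$ is constant and equals $v>0$. Hence $r/y'$ increases from zero on $[0,\tau)$, and $r(\tau)=-v/(Yy''(\tau))>0$. This proves the positivity.

For any $\psi$ with $\psi'(\tau)=0$, Green's formula reads
\begin{align*}
\int_0^\tau r\,\Lin\psi\,ds=\left[y(r\psi'-r'\psi)\right]_0^\tau=\psi(0).
\end{align*}
The choice $\psi=\partial_qy$ gives $\int_0^\tau qy^{-2}r\,ds=(Q/a)\int_0^\tau r\,ds$. The choice $\psi=y$ then gives $(\mu+2qQ/a)\int_0^\tau r\,ds=1$. Since $\mu+2qQ/a=1/a$, Eq.~(\ref{eq:moments}) follows.

Finally, $\Lin r=0$ can be rearranged as
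\begin{align*}
(ry')'+\left(r''+\Lam r+\dfrac{q^2}{y^4}r\right)y=0.
\end{align*}
As $r$ vanishes at both ends, an integration by parts turns the left side of Eq.~(\ref{eq:pos}) into $\int_0^{2\tau}ry^2[(\psi/y)']^2ds$.
\epf

Thus the metric $ds^2+r^2d\varphi^2$, with $e=q/y^2$, has area $4\pi a$, charge $Q$ and meridians of length $\Dm$. Next we smooth it without changing the area or the charge.

\begin{lem}\label{lem:smooth}
Let $\sigma>0$ and $\pi\sqrt a\le D<\Dm(a,Q)$. There are a smooth metric $\gamma$ on $S^2$ of area $4\pi a$ and diameter $D$, and a smooth function $e$ with integral $4\pi Q$, such that $-\Delta+\kappa-\Lam-e^2$ has a positive principal eigenvalue.
\end{lem}

\pf
Suppose first that $\Dm$ is finite. We consider pairs of functions $(f,e)$ of $x\in[-1,1]$, and the metrics
\begin{align*}
\gamma=a\left(\dfrac{dx^2}{f}+f\,d\varphi^2\right),\qquad f(\pm1)=0,\quad f'(\pm1)=\mp2,
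\end{align*}
with $f>0$ in the interior and $\varphi$ of period $2\pi$. The area is always $4\pi a$, and the charge is $Q$ when $e$ has mean value $Q/a$. The diameter is the distance $\sqrt a\int_{-1}^1f^{-1/2}dx$ between the poles, because any two points lie on a closed curve made of two meridians. Since $\kappa=-f''/(2a)$, a smooth function $\psi(x)$ has
\begin{align*}
\En_{f,e}[\psi]=2\pi\int_{-1}^1\left[f\psi'^2-\left(\dfrac{f''}2+a\Lam+ae^2\right)\psi^2\right]dx.
\end{align*}
This expression is concave in $(f,e)$.

The round pair $f_0=1-x^2$, $e_0=Q/a$ satisfies $\En_{f_0,e_0}[\psi]\ge\sigma_0\|\psi\|^2$. Here $\sigma_0:=\min\{1,\sigma\}$, and $\|\cdot\|$ is the $W^{1,2}$ norm of the unit sphere. The surface of Lemma~\ref{lem:profile} corresponds to
\begin{align*}
x=-1+\dfrac1a\int_0^sr\,ds,\qquad f_*=\dfrac{r^2}a,\qquad e_*=\dfrac q{y^2},
\end{align*}
and Eq.~(\ref{eq:pos}) says that $\En_{f_*,e_*}\ge0$. We have
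\begin{align*}
f_*'=2\dfrac{dr}{ds},\qquad f_*''=\dfrac{2a}r\dfrac{d^2r}{ds^2}=O\left((1-x^2)^{-1/2}\right).
\end{align*}
Hence $f_*/f_0$ lies between two positive constants, and $f_*-f_0$ is an element of $W^{2,3/2}(-1,1)$ that vanishes together with its derivative at both ends. Also, $e_*-e_0$ is bounded and has mean zero.

We can therefore choose smooth pairs $(f_n,e_n)$, $n\ge1$, equal to $(f_0,e_0)$ near $x=\pm1$ and with $e_n$ of mean $Q/a$, such that $f_n\to f_*$ in $W^{2,3/2}$ and $e_n\to e_*$ in $L^3$. Then $f_n'\to f_*'$ uniformly, and so $f_n/f_*\to1$ uniformly. By H\"older's inequality and the embedding $W^{1,2}(S^2)\subset L^6(S^2)$, there are positive numbers $\epsilon_n\to0$ with
\begin{align*}
\En_{f_n,e_n}[\psi]\ge\En_{f_*,e_*}[\psi]-\epsilon_n\|\psi\|^2\ge-\epsilon_n\|\psi\|^2.
\end{align*}
For large $n$, put
\begin{align*}
(f,e):=(1-t)(f_n,e_n)+t(f_0,e_0),\qquad2\epsilon_n/\sigma_0\le t\le1.
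\end{align*}
These metrics are smooth, being round near the poles, and concavity gives $\En_{f,e}[\psi]\ge\epsilon_n\|\psi\|^2$. The principal eigenfunction is unique up to a factor, and so it is axisymmetric. Thus the principal eigenvalue is positive. The diameter is continuous in $t$ and equals $\pi\sqrt a$ at $t=1$. At $t=2\epsilon_n/\sigma_0$, it tends to $\Dm$ as $n\to\infty$. Hence it takes the value $D$ for some $n$ and $t$.

If $\Dm=\infty$, then $\Lam\le0$ and $Q\le Q_c$. By Lemma~\ref{lem:min}, there is $Q'>Q_c$, still with positive $\sigma$, such that $D<\Dm(a,Q')<\infty$. Apply the first case to $Q'$, and multiply $e$ by $Q/Q'$. This does not lower the eigenvalue.
\epf

These surfaces are apparent horizons of initial data. The construction is a variant of the collar of Mantoulidis and Schoen~\cite{ms15}.

\begin{thm}\label{thm:sharp}
Let $\Lam\in\mathbb{R}$, $a>0$ and $Q\ge0$ satisfy $\sigma>0$, and let
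\begin{align*}
\pi\sqrt a\le D<\Dm(a,Q).
\end{align*}
There are smooth, complete, time-symmetric initial data on $\mathbb{R}\times S^2$ for the Einstein--Maxwell equations with cosmological constant $\Lam$ and uncharged dust of positive density, in which $H=\{0\}\times S^2$ is an outermost stable horizon of area $4\pi a$, charge $Q$ and diameter $D$. Consequently, $\Dm(a,Q)$ is the least upper bound for the diameter of stable horizons with this area and charge.
\end{thm}

\pf
Take $\gamma$ and $e$ from Lemma~\ref{lem:smooth}. Let $\lambda>0$ be the principal eigenvalue and $u>0$ its eigenfunction. With $\xi$ the coordinate on $\mathbb{R}$ and $\epsilon>0$, set $K_{ab}=0$, $B=0$ and
\begin{align*}
h=u^2d\xi^2+F^2\gamma,\qquad E=\dfrac{e}{uF^2}\,\partial_\xi,\qquad F(\xi):=1+\dfrac{\epsilon\xi^2}{1+\xi^2}.
\end{align*}
The metric $h$ is complete, and $E$ is divergence free with flux $4\pi Q$. The momentum constraint holds trivially. The scalar curvature is
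\begin{align*}
R_h&=\dfrac2{F^2}\left(\kappa-\dfrac{\Delta u}u\right)-\dfrac1{u^2}\left(\dfrac{4F''}F+\dfrac{2F'^2}{F^2}\right)\\
&=2\Lam+2|E|^2+2\lambda+O(\epsilon),
\end{align*}
uniformly on $\mathbb{R}\times S^2$. The Hamiltonian constraint thus holds with the dust density $(R_h-2\Lam-2|E|^2)/16\pi$, which is positive for small $\epsilon$.

The sphere of constant $\xi$ has $\theta=2F'/(uF)$. This vanishes at $\xi=0$ with positive derivative, so that $H$ is a stable horizon. It is positive for all $\xi>0$. If a closed surface enclosing $H$ enters the region $\xi>0$, then at its point of largest $\xi$ it touches one of these spheres from inside, and so it has $\theta>0$ there. Hence $H$ is outermost.

The same construction applies to the round pair $(f_0,e_0)$, so that $\pi\sqrt a<\Dm$ by Theorem~\ref{thm:main}. The range of $D$ in the statement is therefore nonempty, and the last assertion follows.
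\epf

We close this section by comparing $\Dm$ with the bounds of Theorem~\ref{thm:explicit}.

\begin{thm}\label{thm:asym}
For $\Lam>0$ and $\Lam a\to0$,
\begin{align*}
\Dm(a,0)=\dfrac{2\pi}{\sqrt{3\Lam}}\left[1-\dfrac{1+o(1)}{54\pi I^3}(\Lam a)^3\right].
\end{align*}
For $\Lam=0$ and $Q^2/a\to0$,
\begin{align*}
\Dm(a,Q)=(1+o(1))\,\dfrac{4\pi}{3\sqrt3}\,\dfrac{a^{3/2}}{Q^2}.
\end{align*}
Thus the exponent $3$ in Theorem~\ref{thm:explicit}(a) and the leading coefficient in Theorem~\ref{thm:explicit}(c) are optimal.
\end{thm}

\pf
For $Q=0$, Eq.~(\ref{eq:moments}) forces $q=0$ at a minimizer, so that Eq.~(\ref{eq:tau0}) applies. The condition $P(1)\ge0$ gives $w^4\le z:=\Lam a$, and hence $w\to0$. Using $(1-t)^{-1/2}\ge1+t/2$ and minimizing over $w$, we find
\begin{align*}
\sqrt{\dfrac\Lam3}\,\tau\ge\dfrac\pi3-\left(\dfrac23+o(1)\right)w^3+\left(\dfrac{3I}2-o(1)\right)\dfrac{w^4}z\ge\dfrac\pi3-\dfrac{1+o(1)}{162I^3}z^3.
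\end{align*}
Eq.~(\ref{eq:tau1}) with $w=z/(3I)$ gives the matching upper bound.

For $\Lam=0$, put $b:=-\mu a=2qQ-1$. The condition $P(1)\ge0$ gives $b>0$ and
\begin{align*}
Y\ge\dfrac{a(1+b)^2}{4bQ^2}\ge\dfrac a{Q^2}\to\infty.
\end{align*}
Since $P\le b/a$, Eq.~(\ref{eq:tau}) yields
\begin{align*}
2\tau\ge(\pi-o(1))\,Y\sqrt{\dfrac ab}\ge(\pi-o(1))\,\dfrac{(1+b)^2}{4b^{3/2}}\,\dfrac{a^{3/2}}{Q^2}.
\end{align*}
The factor depending on $b$ has the minimum $4/(3\sqrt3)$, at $b=3$. The matching upper bound is in the proof of Theorem~\ref{thm:explicit}(c).
\epf

\section{Final Remarks}

Theorems~\ref{thm:main} and \ref{thm:sharp} determine how long a stable horizon of given area and charge can be. Arbitrarily long horizons exist exactly when $\Lam\le0$ and $Q\le Q_c$, with $Q_c$ given by Eq.~(\ref{eq:Qc}). The examples are time-symmetric, so the bound is also optimal within the totally umbilic class of Ref.~\cite{ida16}.

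The test functions have a simple meaning. For $\Lam>0$, $q=0$ and $\mu=1$, equality in Eq.~(\ref{eq:sub}) says that $dt^2+g^2d\Omega^2$ has scalar curvature $2\Lam$. For nonconstant $g$, this is a static slice of the Schwarzschild--de Sitter spacetime, with a mass of either sign, and $t$ is the distance from the cosmological horizon. Lemma~\ref{lem:comp} then states that the area of $H$ is at most that of the sphere at depth $D/2$ in any such slice, provided that the spheres keep shrinking up to that depth.

The upper bounds use only Lemma~\ref{lem:stab}. They therefore remain valid when $\Lam$ is replaced by any constant lower bound for $\Lam+8\pi T_{ab}U^a\ell^b-e^2$ on $H$. This sharpens the bounds in terms of the matter density in Refs.~\cite{ida16,gal23}. For the same reason they hold, with $Q=0$, for two-sided stable minimal spheres in a three-manifold of scalar curvature at least $2\Lam$.

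Two questions are left open. Our examples contain dust and have cylindrical ends, and we have not shown that $\Dm$ is approached by electrovacuum data or by data with prescribed asymptotics. Also, the rotation of the horizon was discarded in Lemma~\ref{lem:stab}. It would be interesting to find the optimal bound for axisymmetric horizons when the angular momentum is prescribed as well.

\end{document}
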